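# A short counting proof of Kempe equivalence for cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feghali, Johnson and Paulusma proved that all 3-colourings of a connected cubic graph other than $K_4$ and the triangular prism are Kempe equivalent. We give a short, self-contained proof in which their structural case analysis is replaced by a count of Kempe chains.

## 1. Introduction

Graphs are finite and simple. A *colouring* of $G$ is a proper vertex colouring with colours $1,2,3$. Its *classes* $V_1,V_2,V_3$ are the sets of vertices of each colour; they may be empty. A *Kempe chain* is a component of $G-V_c$ for some $c$, and a *Kempe change* exchanges the two colours other than $c$ on one such component. Two colourings are *equivalent*, written $\alpha\sim\beta$, if a sequence of Kempe changes turns one into the other. A graph is *Kempe-connected* if all its colourings are equivalent. The *prism* consists of two disjoint triangles joined by a perfect matching.

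**Theorem** (Feghali, Johnson and Paulusma [5]). *Every connected cubic graph other than $K_4$ and the prism is Kempe-connected.*

The graph $K_4$ has no colouring, and van den Heuvel [6] observed that the prism has two inequivalent colourings. Disconnected graphs are treated component by component.

### Previous work

Las Vergnas and Meyniel [7] proved that all $k$-colourings of a $(k-1)$-degenerate graph are Kempe equivalent. Mohar [9] conjectured the same for connected non-complete $k$-regular graphs with $k\ge3$. The Theorem settles $k=3$, and Bonamy, Bousquet, Feghali and Johnson [1] proved the conjecture for $k\ge4$.

The proof in [5] treats three kinds of graph separately: those that are not 3-connected, 3-connected claw-free graphs, and 3-connected graphs with a claw. The second part finds an induced net and tracks Kempe chains around it. The third has four cases, which branch into nine in all.

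Later papers strengthen the Theorem but, as far as I know, do not simplify its proof.

- Bonamy, Delecroix and Legrand-Duchesne [2] adapt the proofs of [1, 5] to show that $O(n^2)$ Kempe changes suffice for an $n$-vertex graph.
- Cranston and Mahmoud [4] prove a list version. They present it as a self-contained alternative proof for $k\ge4$.
- Chakraborty, Feghali and Mahmoud [3] and Wang [10] prove degree-list versions for 4-connected and 3-connected graphs respectively. Both build on [4].

### What is new

Following [5], two colourings *match* if there are two distinct vertices with a common neighbour that are coloured alike in each of the two colourings. The core of our proof is the following new statement.

**Proposition.** *In a 3-edge-connected cubic graph with at least eight vertices, any two colourings can be made to match by applying at most one Kempe change to each.*

It follows from a count of vertices, edges and components (Lemma 4), and it replaces both the claw and the claw-free analyses of [5]. The prism is not singled out by any structural argument: it is just too small for the count. A second simplification is Lemma 1, which handles small cuts and degeneracy at once.

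From [5] we keep two ideas: that matching colourings are equivalent (Lemma 3), and the use of the pigeonhole principle on the three pairs of neighbours of a vertex. Everything we use is proved below. In particular, we need neither Brooks' theorem nor any result on list colouring.

## 2. Small cuts and matching colourings

Two colourings *share a class* if some class of one equals some class of the other. We use the following observation throughout.

> $(\ast)$ Two colourings are equivalent if and only if they are joined by a sequence of colourings in which consecutive terms share a class.

Indeed, a Kempe change preserves a class. For the converse, note that exchanging two colours everywhere is a sequence of Kempe changes, so colours may be renamed freely. If two colourings share a class $I$, we may therefore assume that $I$ has colour 3 in both. On each component of $G-I$ they then agree or differ by a Kempe change.

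The first lemma is a Kempe version of the classical device of permuting colours on one side of a small edge cut.

**Lemma 1.** *Let $V(G)$ be partitioned into sets $A$ and $B$ with at most two edges between them. If $G[A]$ and $G[B]$ are Kempe-connected, then so is $G$.*

*Proof.* Call the edges between $A$ and $B$ *cross edges*. Given colourings $\varphi$ of $G[A]$ and $\psi$ of $G[B]$, a *gluing* of $(\varphi,\psi)$ is a colouring of $G$ obtained from them by renaming the colours on each side separately.

(a) *Any two gluings $\alpha,\beta$ of $(\varphi,\psi)$ are equivalent.*

After renaming, $\beta=\alpha$ on $A$ and $\beta=\pi\circ\alpha$ on $B$, for a permutation $\pi$ of the colours. If $\pi$ fixes a colour, then $\alpha$ and $\beta$ share a class. So let $\pi$ be a 3-cycle. For a transposition $\tau$, let $\gamma_\tau$ equal $\alpha$ on $A$ and $\tau\circ\alpha$ on $B$. The three transpositions send any given colour to three different colours, so each cross edge is monochromatic in exactly one $\gamma_\tau$. Hence some $\gamma_\tau$ is proper. It shares a class with $\alpha$ and a class with $\beta$, because $\tau$ and $\pi\tau^{-1}$ are transpositions and so each fixes a colour.

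(b) *If $\varphi$ and $\varphi'$ share a class $I$, then $(\varphi,\psi)$ and $(\varphi',\psi)$ have gluings that share a class.*

Choose a class $J$ of $\psi$ as follows. If $I$ meets a cross edge, let $J$ meet no cross edge; this is possible as there are three classes. Otherwise let $J$ meet a cross edge, if there is one. In both cases $I\cup J$ is independent, and at most one cross edge avoids it. Rename the colours of $\varphi$ and $\psi$ so that $I$ and $J$ have colour 3. If a cross edge is now monochromatic, it is the one avoiding $I\cup J$, and exchanging colours 1 and 2 on $B$ repairs it. This gives a gluing of $(\varphi,\psi)$ with class $I\cup J$. The same construction works for $(\varphi',\psi)$.

By (b) with $\varphi'=\varphi$, every pair $(\varphi,\psi)$ has a gluing. By (a), its gluings lie in a single equivalence class. By (b), this equivalence class is unaffected by a Kempe change on $\varphi$ or, symmetrically, on $\psi$. It is therefore the same for all pairs. Since every colouring of $G$ is a gluing of its two restrictions, $G$ is Kempe-connected. ∎

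**Corollary 2** (the three-colour case of the result of [7]). *A graph is Kempe-connected if its vertices can be ordered so that each has at most two earlier neighbours.*

*Proof.* A single vertex is Kempe-connected. Now use induction and Lemma 1, with $B$ consisting of the last vertex. ∎

The next lemma is from [5]. The vertex ordering in its proof goes back to Lovász's proof of Brooks' theorem [8].

**Lemma 3.** *Matching colourings of a 3-edge-connected cubic graph $G$ are equivalent.*

*Proof.* Let $x,y$ be distinct neighbours of a vertex $v$, with $\alpha(x)=\alpha(y)$ and $\beta(x)=\beta(y)$. Then $x$ and $y$ are non-adjacent.

The graph $H=G-\{x,y\}$ is connected. Otherwise, some component $C$ of $H$ receives at most three of the six edges at $x$ and $y$, and hence exactly three. At least two of them come from the same vertex, say $x$. Then at most two edges leave $V(C)\cup\{x\}$, a contradiction.

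Form $G'$ from $G$ by identifying $x$ and $y$ into one vertex $z$ and merging parallel edges. List $z$ first, and then the vertices of $H$ by non-increasing distance from $v$ in $H$. The vertex $v$ has degree two in $G'$. Every other vertex of $H$ has degree at most three and has a later neighbour. So $G'$ is Kempe-connected by Corollary 2.

The colourings of $G'$ correspond to the colourings of $G$ in which $x$ and $y$ are coloured alike. This correspondence preserves sharing a class, so $\alpha\sim\beta$ by $(\ast)$. ∎

## 3. Counting Kempe chains

Let $\alpha$ be a colouring of a cubic graph $G$, with classes $V_1,V_2,V_3$. For $v\in V_c$, let
$$s_\alpha(v)\in\{1,2,3\}$$
be the number of components of $G-V_c$ that contain a neighbour of $v$.

**Lemma 4.** *Let $G$ be a 3-edge-connected cubic graph with $2m$ vertices, where $m\ge4$. Let $\alpha$ be a colouring with $s_\alpha(v)\le2$ for every vertex $v$. Then $s_\alpha(v)=2$ for more than $m$ vertices.*

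*Proof.* Call $v$ *split* if $s_\alpha(v)=2$. Let $q_c$ be the number of split vertices in $V_c$, and let $p_c$ be the number of components of $G-V_c$.

The graph $G-V_c$ has $2m-|V_c|$ vertices and $3m-3|V_c|$ edges. The number of components of a graph is at least its number of vertices minus its number of edges. Thus
$$p_c\ge 2|V_c|-m,\qquad\text{and so}\qquad p_1+p_2+p_3\ge m. \tag{1}$$

Next we show that
$$q_c\ge\tfrac32\,p_c\qquad\text{whenever } p_c\ge2. \tag{2}$$
Let $K$ be a component of $G-V_c$. Let $X$ consist of $V(K)$ together with the vertices of $V_c$ that have at least two neighbours in $K$. Exactly one edge leaves $X$ for each vertex of $V_c$ with one or two neighbours in $K$, and no other edge leaves $X$. These vertices are precisely the split vertices of $V_c$ adjacent to $K$. Since $p_c\ge2$, we have $X\ne V(G)$, so by 3-edge-connectivity there are at least three of them. Each split vertex of $V_c$ is adjacent to exactly two components, so $2q_c\ge3p_c$. This proves (2).

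Name the colours so that $p_1\ge p_2\ge p_3$. By (1), $p_1\ge2$. We claim that also $p_2\ge2$. By (1) and (2),
$$|V_1|\ge q_1\ge\tfrac32\,(2|V_1|-m),$$
so $|V_1|\le 3m/4$. If $p_2\le1$, then (1) also gives $|V_2|,|V_3|\le\lfloor (m+1)/2\rfloor$, and therefore
$$2m\le \frac{3m}{4}+2\left\lfloor\frac{m+1}{2}\right\rfloor .$$
This is false: the right side is $7$ when $m=4$, and is at most $7m/4+1<2m$ when $m>4$. The claim follows.

Thus at most one $p_c$ is less than 2. By (1), those $p_c$ that are at least 2 sum to at least $m-1$. Now (2) gives
$$q_1+q_2+q_3\ge\tfrac32\,(m-1)>m. \qquad ∎$$

*Proof of the Proposition.* Let $\alpha$ and $\beta$ be two colourings. There is a vertex $v$ with
$$s_\alpha(v)+s_\beta(v)\ge4. \tag{3}$$
This is clear if $s_\alpha$ or $s_\beta$ takes the value 3. Otherwise, by Lemma 4, each of them equals 2 on more than half of the vertices, so both equal 2 at some vertex.

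Call a pair of neighbours of $v$ *good for $\alpha$* if its two vertices are coloured alike after at most one Kempe change applied to $\alpha$. We claim that at least $s_\alpha(v)$ of the three pairs are good for $\alpha$.

Let $V_c$ be the class of $\alpha$ containing $v$. The three neighbours of $v$ use only the two colours other than $c$, so some pair is already coloured alike. This proves the claim when $s_\alpha(v)=1$. Moreover, any pair lying in two different components of $G-V_c$ is good: if its colours differ, apply a Kempe change to one of these two components. There are two such pairs when $s_\alpha(v)=2$, and three when $s_\alpha(v)=3$. This proves the claim.

Likewise, at least $s_\beta(v)$ pairs are good for $\beta$. By (3), one of the three pairs is good for both, as required. ∎

## 4. Proof of the Theorem

Let $G$ be a connected cubic graph other than $K_4$ and the prism.

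Suppose first that $V(G)$ has a partition into non-empty sets $A,B$ with at most two edges between them. Order $A$ by non-increasing distance from $B$. Each vertex of $A$ has a neighbour closer to $B$, and hence has at most two earlier neighbours. By Corollary 2, $G[A]$ is Kempe-connected, and by symmetry so is $G[B]$. By Lemma 1, so is $G$.

We may therefore assume that $G$ is 3-edge-connected. If it has at least eight vertices, then it is Kempe-connected by the Proposition and Lemma 3.

Otherwise $G$ has six vertices, since its order is even and $G\neq K_4$. Its complement is 2-regular, so it is a 6-cycle or two triangles. As $G$ is not the prism, $G=K_{3,3}$. In any colouring of $K_{3,3}$ the two sides use disjoint sets of colours, so one side is a class. Every colouring thus shares a class with a fixed colouring that uses only two colours, and $(\ast)$ completes the proof. ∎

## References

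1. M. Bonamy, N. Bousquet, C. Feghali and M. Johnson, On a conjecture of Mohar concerning Kempe equivalence of regular graphs, *J. Combin. Theory Ser. B* 135 (2019), 179–199.
2. M. Bonamy, V. Delecroix and C. Legrand-Duchesne, Kempe changes in degenerate graphs, *European J. Combin.* 119 (2024), 103802.
3. D. Chakraborty, C. Feghali and R. Mahmoud, Kempe equivalent list colorings revisited, *J. Graph Theory* 107 (2024), 410–418.
4. D. W. Cranston and R. Mahmoud, Kempe equivalent list colorings, *Combinatorica* 44 (2024), 125–153.
5. C. Feghali, M. Johnson and D. Paulusma, Kempe equivalence of colourings of cubic graphs, *European J. Combin.* 59 (2017), 1–10; arXiv:1503.03430.
6. J. van den Heuvel, The complexity of change, in *Surveys in Combinatorics 2013*, London Math. Soc. Lecture Note Ser. 409, Cambridge University Press, 2013, 127–160.
7. M. Las Vergnas and H. Meyniel, Kempe classes and the Hadwiger conjecture, *J. Combin. Theory Ser. B* 31 (1981), 95–104.
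8. L. Lovász, Three short proofs in graph theory, *J. Combin. Theory Ser. B* 19 (1975), 269–271.
9. B. Mohar, Kempe equivalence of colorings, in *Graph Theory in Paris*, Birkhäuser, 2006, 287–297.
10. H. Wang, Degree-list Kempe equivalence for 3-connected graphs, arXiv:2610.35701 (2026).
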